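\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\begin{center}
{\bf Bailey's Lemma and the Eigenvalues of Random $p$-adic Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The probability theory of conjugacy classes of $GL(n,q)$ continues naturally to matrices over the $p$-adic integers, where eigenvalues can be close together and repel one another. For a Haar random $n\times n$ matrix, an exact formula is given for all joint moments of the absolute value of the characteristic polynomial at any number of points of ${\bf Z}_p$. It is a form of Bailey's Lemma with one step for each branch point of the tree spanned by the points. It yields closed formulas for all correlation functions of the eigenvalues in ${\bf Z}_p$, for every $n$ and in the limit. It also yields the joint law of the numbers of eigenvalues in disjoint discs. The proof uses a Markov chain whose transition matrices are expressed through series of Rogers-Ramanujan type.
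\end{abstract}

\section{Introduction}

Write $(a)_n=(1-a)(1-at)\cdots(1-at^{n-1})$. The identities
\[
\sum_{N_1\ge\cdots\ge N_{\ell-1}\ge0}
\frac{t^{N_1^2+\cdots+N_{\ell-1}^2}}{(t)_{N_1-N_2}\cdots(t)_{N_{\ell-2}-N_{\ell-1}}(t)_{N_{\ell-1}}}
=\prod_{r\not\equiv0,\pm\ell\ ({\rm mod}\ 2\ell+1)}\frac1{1-t^r}
\]
of Andrews and Gordon begin, at $\ell=2$, with the first Rogers-Ramanujan identity. Fulman \cite{F} proved them by diagonalizing a Markov chain attached to the Jordan form of a random element of $GL(n,q)$. With $t=1/q$ and $n\to\infty$, the chance that the eigenvalue $1$ has no Jordan block of size $\ell$ or more is
\begin{equation}\label{AG}
\prod_{r\equiv0,\pm\ell\ ({\rm mod}\ 2\ell+1)}(1-t^r).
\end{equation}
He presented this subject as an analog of Dyson's work on the eigenvalues of random matrices, and asked for a probabilistic approach to the whole of Bailey's Lemma \cite{A}.

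Over a finite field the analogy with Dyson is limited, since eigenvalues cannot be near each other without being equal. Over ${\bf Z}_p$ they can. Friedman and Washington \cite{FW} show that the measure studied in \cite{F} governs the cokernel of a random $p$-adic matrix, and Evans \cite{E} finds the Markov chain in its elementary divisors. Ellenberg, Jain and Venkatesh \cite{EJV} propose the eigenvalues of such matrices as a model for the zeros of $p$-adic $L$-functions. Shen and Van Peski \cite{SV} develop the eigenvalue theory. They give a Coulomb gas formula for the joint density and express the correlation functions through moments of the characteristic polynomial. They then evaluate the limiting pair correlation on ${\bf Z}_p$, and its analogs for quadratic extensions. For two points at distance $p^{-\ell}$ the answer is one minus a theta function, and this theta function is (\ref{AG}).

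To our knowledge no formula has been found for three or more nearby points. One obstacle is that the cokernels of $x_1-A,\dots,x_m-A$ are then linked in a complicated way \cite{L}. Cheong and Yu \cite{CY} determine the limiting law of the module which controls all of them, but these modules admit no usable classification in general.

The main result of this paper treats any number of points and any size of matrix. Let $O$ be the ring of integers of a nonarchimedean local field with residue field of size $q$, for instance $O={\bf Z}_p$. Put $t=1/q$, and normalize the absolute value so that a uniformizer $\pi$ has $|\pi|=t$.

Let $x_1,\dots,x_m\in O$ be distinct. A {\it merging tree} is a rooted binary tree with leaves $1,\dots,m$ and the following property. If an internal vertex $v$ has children $v'$ and $v''$, then $|x_i-x_j|$ takes a single value $\delta_v$ as $i$ runs over the leaves below $v'$ and $j$ over those below $v''$. Such a tree is obtained by repeatedly joining two closest groups of points. When there are ties, any choice may be used. Set
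\[
c_k=\frac{(-1)^kt^{k(k+1)/2}}{(t)_k},\qquad
\psi(a,b)=\frac{1-t^{a+b}}{(1-t^a)(1-t^b)} .
\]
Given exponents $s_1,\dots,s_m$ and integers $k_v\ge0$ at the internal vertices, put $S_i=s_i$ at the leaves, and recursively
\begin{equation}\label{ab}
a_v=S_{v'}+k_v,\qquad b_v=S_{v''}+k_v,\qquad S_v=S_{v'}+S_{v''}+k_v .
\end{equation}
Write $|k|=\sum_v k_v$ and $S=s_1+\cdots+s_m+|k|$.

\begin{theorem}\label{main}
Let $A$ be Haar distributed in ${\rm Mat}_n(O)$, and let ${\rm Re}\,s_i>0$. Then
\[
E\prod_{i=1}^m|\det(x_i-A)|^{s_i}
=\frac{(t)_n\prod_i(1-t^{s_i})}{\prod_{i<j}|x_i-x_j|^{s_is_j}}
\sum_{|k|\le n}\frac{1}{(t^S)_{n-|k|+1}}\prod_v c_{k_v}\,\psi(a_v,b_v)\,\delta_v^{a_vb_v}.
\]
The limit $n\to\infty$ may be taken term by term.
\end{theorem}

The left side is the generating function of the orders of the groups ${\rm cok}(x_i-A)$, so Theorem \ref{main} gives their joint law. At $s_i=1$ it gives every correlation function of the eigenvalues in $O$ (Theorem \ref{corr}). These formulas play the part that the determinants of the sine kernel play for unitary matrices.

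The basic object is the law of the characteristic polynomial. Section \ref{measures} recalls how this law behaves under factorization. Section \ref{markov} shows that the numbers of eigenvalues in shrinking discs form a Markov chain, and computes it. The idea is that the generating function for a disc is rational, and that its poles, residues and growth can be read from the generating function for all matrices. Splitting by slopes in this way resembles the Harder-Narasimhan recursion \cite{R}. Factoring over residue classes was used for random polynomials in \cite{BCFG}.

Section \ref{bailey} proves an identity which merges two neighboring points into one. It is a Bailey Lemma with both free parameters present, and Theorem \ref{main} follows by iteration. The correlation functions come next. As a corollary, the chance of having exactly $r$ eigenvalues in $O$ is a rational function of $q$. Section \ref{discs} finds the joint law of the numbers of eigenvalues in disjoint discs. The Rogers-Ramanujan continued fraction appears there in a gap probability.

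Our points $x_i$ always lie in $O$. Eigenvalues in extension fields are included when we count eigenvalues in discs, but we do not compute correlation functions at points of such fields. That problem involves elliptic orbital integrals \cite{KT}. The Rogers-Ramanujan identities recently attached to curve singularities \cite{HJO}, \cite{HLO} concern different counts and are not used here.

\section{Measures on Polynomials and Group Theory}\label{measures}

We first fix notation. Let $\bar O$ be the ring of integers of an algebraic closure of the fraction field of $O$. Extend the absolute value to it, and write $|z|=t^{\val z}$. Let $\nu_n$ be the law of the characteristic polynomial of a Haar element of ${\rm Mat}_n(O)$, divided by $(t)_n$. This is a measure on monic polynomials $W$ of degree $n$, and $\nu_0$ is a unit mass at $W=1$. It is invariant under translation of the variable by elements of $O$, and almost every $W$ is separable. The symbol $\int_D\cdots d\nu_n$ denotes the integral over those $W$ having all their roots in $D\subset\bar O$.

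Only two facts about $\nu_n$ are needed. The first is the classical evaluation
\begin{equation}\label{one}
\int|W(x)|^s\,d\nu_n=\frac1{(t^{s+1})_n}\qquad(x\in O).
\end{equation}
Indeed the first column of a Haar matrix has valuation $j$ with probability $(1-t^n)t^{nj}$. After row operations clear this column, the complementary minor is again Haar. Hence $E|\det A|^s=\prod_{i=1}^n(1-t^i)/(1-t^{i+s})$.

The second fact is a form of the Weyl integration formula, which also underlies the Coulomb gas formula of \cite{SV}. We include the proof.

\begin{lemma}\label{factor}
For a bounded measurable function $\Phi$ of two monic polynomials of degrees $i$ and $j$,
\[
\int\sum_{W_1W_2=W}\Phi(W_1,W_2)\,d\nu_{i+j}(W)
=\iint\Phi(W_1,W_2)\,|\Res(W_1,W_2)|\,d\nu_i(W_1)\,d\nu_j(W_2).
\]
\end{lemma}

\begin{proof}
Let $n=i+j$. If $A$ has separable characteristic polynomial $W$, the monic factors $W_1$ of degree $i$ correspond to the $A$-stable direct summands of $O^n$ of rank $i$. The summands fall into $t^{-ij}(t)_n/((t)_i(t)_j)$ classes according to their reduction mod $\pi$. The group $GL(n,O)$ permutes these classes transitively, so they contribute equally.

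The class of $O^i\oplus0$ consists of the graphs of the matrices $Y\in\pi\,{\rm Mat}_{j\times i}(O)$. A matrix stabilizing the graph of $Y$ is uniquely of the form
\[
A=\begin{pmatrix}1&0\\Y&1\end{pmatrix}
\begin{pmatrix}A_1&B\\0&A_2\end{pmatrix}
\begin{pmatrix}1&0\\-Y&1\end{pmatrix}
\]
with $A_1,A_2,B$ integral. Up to sign, the Jacobian of $(Y,A_1,A_2,B)\mapsto A$ is the determinant of $Z\mapsto ZA_1-A_2Z$. This is the resultant of the characteristic polynomials of $A_1$ and $A_2$, and it vanishes only where $W$ is inseparable. Now apply the change of variables formula \cite{I}, noting that $Y$ ranges over a set of volume $t^{ij}$. Multiplying by the number of classes and dividing by $(t)_n$ gives the result.
\end{proof}

By iteration the lemma holds for any number of factors, with a resultant for each pair. We will usually cut $\bar O$ into discs with centers in $O$ and a remainder. These sets are stable under the Galois group, so each $W$ factors in exactly one way according to the position of its roots. The resultants are then simple, because the distance from a point outside a disc to a point inside equals its distance to the center.

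\section{Markov chains}\label{markov}

\subsection{Discs of arbitrary radius}

For $x\in O$ and real $r\ge0$, let $B_r(x)=\{z\in\bar O:\val(z-x)>r\}$. Let $N_r$ be the number of eigenvalues of $A$ in $B_r(x)$. Thus $N_r$, as a function of $r$, records the Newton polygon of $A-x$. For $|y|\le1$ define
\[
f^r_n(y)=\int_{B_r(x)}y^{\val W(x)}\,d\nu_n ,
\]
which does not depend on $x$. Let $\Omega_r$ be the lower unitriangular matrix with entries
\[
\Omega_r(a,b)=f^r_{a-b}(t^b)\qquad(a\ge b\ge0).
\]

\begin{theorem}\label{chain}
The process $N_r$ is Markov. For $r<r'$, the chance that $N_{r'}=b$ given $N_r=a$ is
\[
K_{r,r'}(a,b)=(\Omega_r\Omega_{r'}^{-1})(a,b)\,\frac{f^{r'}_b(1)}{f^r_a(1)} .
\]
\end{theorem}

\begin{proof}
Write $W=W_1W_2$, where $W_1$ has its roots in $B_r(x)$ and $W_2$ has none there. If $\deg W_1=a$, then $|\Res(W_1,W_2)|=|W_2(x)|^a$. By Lemma \ref{factor}, given $N_r=a$ the two factors are independent, and the law of $W_1$ is proportional to the restriction of $\nu_a$. The past of the process is a function of $a$ and $W_2$, and the future is a function of $W_1$. This proves the Markov property.

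Let $g_i(y)$ be the integral of $y^{\val W(x)}d\nu_i$ over $B_r(x)\setminus B_{r'}(x)$. The same lemma gives
\[
f^r_j(y)=\sum_i f^{r'}_i(y)\,g_{j-i}(yt^i),\qquad
K_{r,r'}(a,b)=\frac{f_b^{r'}(1)\,g_{a-b}(t^b)}{f^r_a(1)} .
\]
The first equation says that the matrix $G(a,b)=g_{a-b}(t^b)$ satisfies $\Omega_r=G\,\Omega_{r'}$.
\end{proof}

The next theorem determines $f^r_n$. Setting $y=1$ in it gives a recursion for the numbers $f_n^r(1)$, starting from $f_0^r=1$.

\begin{theorem}\label{poles}
For $n\ge1$,
\[
f^r_n(y)=\sum_{k=1}^n\gamma_k\,f^r_{n-k}(1)\,\frac{(yt^k)^{\lfloor nr\rfloor+1}}{1-yt^k},
\qquad\text{where}\quad
\gamma_k=\frac{(-1)^{k-1}t^{k(k-1)/2}}{(t)_{k-1}} .
\]
\end{theorem}

\begin{proof}
Drop the superscript $r$. Let $h_i(y)$ be the integral of $y^{\val W(x)}d\nu_i$ over the complement of $B_r(x)$. It is a polynomial of degree at most $ir$, and $h_0=1$. By (\ref{one}) and Lemma \ref{factor},
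\begin{equation}\label{split}
\frac1{(ty)_n}=\sum_{j=0}^nf_j(y)\,h_{n-j}(yt^j).
\end{equation}
Induction on $n$ shows that $f_n$ is a rational function, that its poles are simple and lie among $t^{-1},\dots,t^{-n}$, and that $f_n(y)=O(|y|^{nr})$ as $y\to\infty$. On the other hand, $\val W(x)>nr$ when all roots of $W$ are in $B_r(x)$ and $n\ge1$. So $y^{-\lfloor nr\rfloor-1}f_n(y)$ is regular at $0$ and vanishes at infinity. It is therefore the sum of its polar parts, and it remains to find these.

Fix $k\ge1$, and let $f_{j,k}$ be the value of $(1-yt^k)f_j(y)$ at $y=t^{-k}$. This is zero for $j<k$. Multiply (\ref{split}) by $1-yt^k$ and put $y=t^{-k}$. Since $\gamma_k=\prod_{i=1}^{k-1}(1-t^{-i})^{-1}$, we obtain for $n\ge k$
\[
\frac{\gamma_k}{(t)_{n-k}}=\sum_{j=k}^nf_{j,k}\,h_{n-j}(t^{j-k}).
\]
Equation (\ref{split}) at $y=1$, with $n-k$ in place of $n$, reads
\[
\frac1{(t)_{n-k}}=\sum_{j=k}^nf_{j-k}(1)\,h_{n-j}(t^{j-k}).
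\]
These two systems have the same unitriangular matrix. Hence $f_{j,k}=\gamma_kf_{j-k}(1)$, and the theorem follows.
\end{proof}

\subsection{Discs of integer radius}

In this subsection $r=\ell$ is an integer and $\delta=t^\ell$. The recursion can now be solved in closed form. Put $\theta_k=c_k\delta^{k^2/2}$ and define the formal power series
\[
\Theta_\ell(X)=\sum_{k\ge0}\theta_kX^k,\qquad
\Psi(X;s)=\sum_{k\ge0}\frac{\theta_kX^k}{1-t^{s+k}},
\]
\[
Z(X;s)=\sum_{n\ge0}\delta^{-n^2/2-ns}f_n^\ell(t^s)\,X^n .
\]
For $\ell=1$, the series $\Theta_\ell$ is the sum side of the Rogers-Ramanujan identities with a free variable. As usual $[X^j]$ extracts a coefficient.

\begin{theorem}\label{closed}
\begin{enumerate}
\item $Z(X;0)=1/\Theta_\ell(X)$.
\item $Z(X;s)=(1-t^s)\,\Psi(X;s)/\Theta_\ell(X)$ for ${\rm Re}\,s>0$.
\item For $a>b\ge0$,
\[
\Omega_\ell^{-1}(a,b)=-\frac{t^b\,\delta^{(a^2-b^2)/2}}{1-t^a}\,[X^{a-b}]\frac{\Theta_\ell(tX)}{\Theta_\ell(X)} .
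\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y=t^s$. We have $\gamma_kt^k=-(1-t^k)c_k$ and $kn-n^2/2=k^2/2-(n-k)^2/2$. So Theorem \ref{poles} becomes
\[
Z(X;s)=1-Z(X;0)\sum_{k\ge1}\theta_kX^k\,\frac{y(1-t^k)}{1-yt^k}.
\]
At $y=1$ this is the first part. For the second, multiply by $\Theta_\ell(X)$ and use
\[
1-\frac{y(1-t^k)}{1-yt^k}=\frac{1-y}{1-yt^k}.
\]

For the third part take $s>0$. Let $T$ be the lower triangular matrix $(\theta_{a-b})$. Let $H$ and $D$ be diagonal, with entries $1-t^{s+a}$ and $\delta^{a^2/2+as}$. By the second part,
\[
\left(f^\ell_{a-b}(t^{s+b})\right)_{a,b}=D\,T^{-1}H^{-1}TH\,D^{-1}.
\]
The inverse of this matrix is $DH^{-1}(T^{-1}HT)D^{-1}$, and
\[
(T^{-1}HT)(a,b)=[X^{a-b}]\left(1-t^{s+b}\,\frac{\Theta_\ell(tX)}{\Theta_\ell(X)}\right).
\]
Let $s\to0$.
\end{proof}

\section{Bailey's Lemma and Correlation Functions}\label{bailey}

It is convenient to normalize the joint moments as
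\[
L_n(x_1,\dots,x_m;s_1,\dots,s_m)
=\frac{\prod_{i<j}|x_i-x_j|^{s_is_j}}{\prod_i(1-t^{s_i})}\int\prod_i|W(x_i)|^{s_i}\,d\nu_n .
\]
The first result of this section removes one point.

\begin{theorem}\label{merge}
Let $\delta=|x_1-x_2|$, and suppose that $x_3,\dots,x_m$ are at distance at least $\delta$ from both $x_1$ and $x_2$. If all ${\rm Re}\,s_i>0$, then $L_n(x_1,\dots,x_m;s_1,\dots,s_m)$ equals
\[
\sum_{k=0}^nc_k\,\psi(s_1+k,s_2+k)\,\delta^{(s_1+k)(s_2+k)}\,
L_{n-k}(x_1,x_3,\dots,x_m;\,s_1+s_2+k,s_3,\dots,s_m).
\]
\end{theorem}

\begin{proof}
Write $\delta=t^\ell$, and use the series of the last subsection. We claim that
\begin{equation}\label{product}
\Psi(X;s_1)\Psi(X;s_2)=\sum_{k\ge0}\theta_kX^k\,\psi(s_1+k,s_2+k)\,\Psi(X;s_1+s_2+k).
\end{equation}
Both sides have the form
\[
\sum_{k,l}\frac{\theta_k\theta_lX^{k+l}}{1-t^{s_1+s_2+k+l}}\;w(k,l).
\]
On the left $w(k,l)=\psi(s_1+k,s_2+l)$, and on the right $w(k,l)=\psi(s_1+k,s_2+k)$. Only $w(k,l)+w(l,k)$ matters. This sum is the same in the two cases, because
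\[
\psi(a,b)=\frac1{1-t^a}+\frac1{1-t^b}-1 .
\]
This proves (\ref{product}). By Theorem \ref{closed} it can be rewritten as
\begin{equation}\label{productZ}
\frac{Z(X;s_1)Z(X;s_2)}{(1-t^{s_1})(1-t^{s_2})}
=\sum_{k\ge0}\theta_kX^k\,\psi(s_1+k,s_2+k)\,\frac{Z(X;s_1+s_2+k)\,Z(X;0)}{1-t^{s_1+s_2+k}} .
\end{equation}

Now cut $\bar O$ into $B_\ell(x_1)$, $B_\ell(x_2)$ and the remainder $C$, which contains $x_3,\dots,x_m$. A point of the first disc is at distance $\delta$ from a point of the second. A point $z\in C$ is at distance $|z-x_1|$ from every point of either disc. Keeping $s_3,\dots,s_m$ fixed, put
\[
I_n(s_1,s_2)=\int\prod_{i\ge1}|W(x_i)|^{s_i}d\nu_n,\qquad
\eta=\prod_{i\ge3}|x_1-x_i|^{s_i},
\]
\[
\Gamma_n(s)=\int_C|W(x_1)|^s\prod_{i\ge3}|W(x_i)|^{s_i}d\nu_n .
\]
Let $i$ and $j$ count the roots in the two discs. Lemma \ref{factor} gives
\begin{align}
I_n(s_1,s_2)&=\sum_{i+j\le n}f^\ell_i(t^{s_1})f^\ell_j(t^{s_2})\,\delta^{ij+is_2+js_1}\,\eta^{i+j}\,\Gamma_{n-i-j}(s_1+s_2+i+j)\notag\\
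&=\sum_{d=0}^n\delta^{d^2/2+d(s_1+s_2)}\,\eta^d\,\Gamma_{n-d}(s_1+s_2+d)\,[X^d]\,Z(X;s_1)Z(X;s_2).\label{I}
\end{align}
This is valid also when $s_2=0$.

Substitute (\ref{productZ}) into (\ref{I}), and write $d=k+e$. Then
\[
\frac{d^2}2+d(s_1+s_2)=\frac{k^2}2+k(s_1+s_2)+\frac{e^2}2+e(s_1+s_2+k).
\]
So the sum over $e$ is the right side of (\ref{I}) for $I_{n-k}(s_1+s_2+k,0)$. We obtain
\[
\frac{I_n(s_1,s_2)}{(1-t^{s_1})(1-t^{s_2})}
=\sum_{k=0}^nc_k\,\psi(s_1+k,s_2+k)\,\delta^{k(k+s_1+s_2)}\,\eta^k\,\frac{I_{n-k}(s_1+s_2+k,0)}{1-t^{s_1+s_2+k}} .
\]
Multiply by $\prod_{i<j}|x_i-x_j|^{s_is_j}/\prod_{i\ge3}(1-t^{s_i})$. Since $|x_2-x_i|=|x_1-x_i|$ for $i\ge3$, the result is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that $L_n$ equals the sum over $k$ in the theorem. We use induction on $m$. For $m=1$, equation (\ref{one}) gives $L_n=1/(t^{s_1})_{n+1}$.

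For $m>1$ choose a vertex $v$ whose children are both leaves, say $1$ and $2$. Each other point is equidistant from $x_1$ and $x_2$. By the ultrametric inequality that distance is at least $\delta_v$. So Theorem \ref{merge} applies. With $k=k_v$, it produces the factor belonging to $v$, and turns $v$ into a leaf with exponent $S_v$. The smaller tree is a merging tree for $x_1,x_3,\dots,x_m$, and the induction is complete.

For the limit, let $\sigma_u$ be the sum of the $s_i$ over the leaves at or below a vertex $u$. Then $\prod_{i<j}|x_i-x_j|^{s_is_j}=\prod_v\delta_v^{\sigma_{v'}\sigma_{v''}}$. Both $a_v-\sigma_{v'}$ and $b_v-\sigma_{v''}$ are nonnegative integers, so $a_vb_v-\sigma_{v'}\sigma_{v''}$ has nonnegative real part. Hence each term is at most a constant times $\prod_vt^{k_v(k_v+1)/2}$ in absolute value, uniformly in $n$. Dominated convergence applies.
\end{proof}

To see Bailey's Lemma here, take $m=2$, $|x_1-x_2|=t^\ell$ and $u=t^{s_1+s_2}$. The joint moment is then
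\[
\frac{(t)_n}{(ut)_n}\sum_{k=0}^n\left(u^kt^{k^2}\right)^\ell\,
c_k\,\frac{(1-ut^{2k})\,(u)_k\,(t^{s_1})_k\,(t^{s_2})_k}{(1-u)\,(t^{s_1+1})_k\,(t^{s_2+1})_k}.
\]
The summand is obtained from the unit Bailey pair by one use of the full lemma \cite{A}, with parameters $t^{s_1}$ and $t^{s_2}$, followed by $\ell$ uses of its limiting case. Thus the two free parameters are the exponents of the moment. The numbers $u^kt^{k^2}$ are the eigenvalues of the chain in \cite{F}.

Theorem \ref{main} also covers other ensembles. Its right side is a rational function of the $t^{s_i}$. Including the point $0$ and sending its exponent to $+\infty$ restricts $A$ to $GL(n,O)$.

Next let $O={\bf Z}_p$ and $P=\prod_i(x-x_i)$. Suppose that the entries of $A$ are independent, and that each takes any given value mod $p$ with probability at most $1-\epsilon$, for a fixed $\epsilon>0$. Cheong and Yu \cite{CY} prove that the chance that ${\rm cok}\,P(A)$ is a given finite ${\bf Z}_p[x]/(P)$-module has a limit which does not depend on the laws of the entries. Prescribing the valuations of all the $\det(x_i-A)$ amounts to choosing finitely many such modules. So the limit in Theorem \ref{main} gives their limiting joint law for these matrices too, for instance for random matrices of zeros and ones.

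We turn to the eigenvalues themselves. The correlation function $\rho_n(x_1,\dots,x_m)$ is defined by
\[
E\sum\Phi(z_1,\dots,z_m)=\int_{O^m}\Phi\,\rho_n\,dx_1\cdots dx_m ,
\]
where the sum is over ordered $m$-tuples of distinct eigenvalues of $A$ lying in $O$.

\begin{theorem}\label{corr}
Let $x_1,\dots,x_m\in O$ be distinct, and define $a_v,b_v$ by (\ref{ab}) with all $s_i=1$. Then
\[
\rho_n(x_1,\dots,x_m)=\sum_{|k|\le n-m}(t)_{m+|k|-1}\prod_vc_{k_v}\,\psi(a_v,b_v)\,\delta_v^{a_vb_v}.
\]
As $n\to\infty$, the eigenvalues in $O$ converge in distribution to a point process whose correlation functions are given by the same series, with no restriction on $k$.
\end{theorem}

\begin{proof}
Both sides vanish for $n<m$, so let $n\ge m$. Apply Lemma \ref{factor} with $m$ linear factors and one factor of degree $n-m$. Since $\nu_1$ is Haar measure on $O$ divided by $1-t$, we get
\[
\rho_n=\frac{(t)_n}{(1-t)^m}\prod_{i<j}|x_i-x_j|\int\prod_i|W(x_i)|\,d\nu_{n-m}
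=(t)_n\,L_{n-m}(x_1,\dots,x_m;1,\dots,1).
\]
Now use Theorem \ref{main}. Here $S=m+|k|$, and $(t)_n/(t^S)_{n-S+1}=(t)_{S-1}$. This gives the formula.

The series converges uniformly in the $x_i$. The last display also shows that $\rho_n\le(1-t)^{-m}$. So the joint factorial moments of the counts in disjoint subsets of $O$ converge, and they grow slowly enough to determine the limiting law.
\end{proof}

Thus the correlation functions for $n\times n$ matrices are exactly the partial sums of the limiting ones. For one point, $\rho_n=1$. For two points at distance $\delta$,
\[
\rho_n=\sum_{i=1}^{n-1}(-1)^{i-1}t^{\binom i2}(1+t^i)\,\delta^{i^2}.
\]
The limit of this sum is the pair correlation found in \cite{SV}. By Jacobi's triple product it is one minus (\ref{AG}) when $\delta=t^\ell$ and $\ell\ge1$. In other words, it is the chance that Fulman's chain has not been absorbed after $\ell$ steps.

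For three points with $|x_1-x_2|=\delta$ and $|x_1-x_3|=|x_2-x_3|=\epsilon$,
\[
\rho_n=\sum_{\substack{i,j\ge1\\ i+j<n}}(-1)^{i+j}\,t^{\binom i2+\binom j2}\,(1+t^i)(1-t^{i+2j})\,
\frac{(t)_{i+j-1}}{(t)_i(t)_j}\;\delta^{i^2}\epsilon^{j(i+j)} .
\]

The next corollary is an analog for matrices of the rationality theorem of \cite{BCFG} for polynomials.

\begin{cor}
For each $n$ and $r$ there is a rational function $R_{n,r}$ such that, for every $O$, the chance that $A$ has exactly $r$ eigenvalues in $O$ is $R_{n,r}(q)$.
\end{cor}

\begin{proof}
By inclusion and exclusion this chance is
\[
\sum_{m=r}^n\frac{(-1)^{m-r}}{r!\,(m-r)!}\int_{O^m}\rho_n ,
\]
where the integral for $m=0$ is $1$. Call a subset of $\{x_1,\dots,x_m\}$ a cluster if it has at least two points and is cut out by a disc. A cluster $U$ of diameter $t^{\ell_U}$ splits into $d_U\ge2$ classes mod $\pi^{\ell_U+1}$. The set of $m$-tuples with prescribed clusters and diameters has measure
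\[
\prod_Ut^{(d_U-1)\ell_U}(1-t)(1-2t)\cdots(1-(d_U-1)t).
\]
On this set, each of the finitely many terms in Theorem \ref{corr} is a rational function of $t$ times $\prod_Ut^{e_U\ell_U}$, with positive integers $e_U$. The $\ell_U$ are arbitrary nonnegative integers which increase strictly on passing to a smaller cluster. Summing over them gives a product of convergent geometric series.
\end{proof}

For example, a $3\times3$ matrix has either $0$, $1$ or $3$ eigenvalues in $O$. Integrating either of the last two formulas for $\rho_3$ gives
\[
R_{3,3}(q)=\frac{q^4+q^2+1}{6\,(q^4+q^3+q^2+q+1)} .
\]

\section{Several Discs}\label{discs}

This section returns to the eigenvalues in $\bar O$. Let $B_{r_1}(x_1),\dots,B_{r_m}(x_m)$ be disjoint discs, with centers in $O$ and arbitrary real $r_i\ge0$. For a vector $a$ of $m$ nonnegative integers with sum $|a|\le n$, put
\[
J(a)=\prod_{i<j}|x_i-x_j|^{a_ia_j}\int\prod_i|W(x_i)|^{a_i}\,d\nu_{n-|a|}.
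\]
Theorem \ref{main} evaluates $J(a)$, once the points with $a_i=0$ are omitted. The other ingredients of the next formula are given by Theorem \ref{poles}, and in closed form by Theorem \ref{closed} when the $r_i$ are integers.

\begin{theorem}\label{counts}
The chance that $A$ has exactly $b_i$ eigenvalues in $B_{r_i}(x_i)$ for every $i$ is
\[
(t)_n\prod_if^{r_i}_{b_i}(1)\sum_{\substack{a_i\ge b_i\\ |a|\le n}}J(a)\prod_i\Omega_{r_i}^{-1}(a_i,b_i).
\]
\end{theorem}

\begin{proof}
Define $J^\circ(a)$ in the same way as $J(a)$, but integrating only over polynomials with no root in any of the discs. In the integral for $J(b)$, sort the polynomials by the number $a_i-b_i$ of roots in the $i$th disc. Points of the $i$th and $j$th discs are at distance $|x_i-x_j|$. By Lemma \ref{factor}, the total exponent of this distance is
\[
b_ib_j+(a_i-b_i)b_j+b_i(a_j-b_j)+(a_i-b_i)(a_j-b_j)=a_ia_j .
\]
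The factor with no roots in the discs is weighted by $\prod_i|W(x_i)|^{a_i}$. Therefore
\[
J(b)=\sum_{\substack{a_i\ge b_i\\ |a|\le n}}J^\circ(a)\prod_i\Omega_{r_i}(a_i,b_i).
\]
When $b=0$, the term indexed by $a$, multiplied by $(t)_n$, is the chance that the counts are $a_1,\dots,a_m$. So this chance is $(t)_n\,J^\circ(a)\prod_if^{r_i}_{a_i}(1)$. Inverting the unitriangular system expresses $J^\circ$ in terms of $J$ and finishes the proof.
\end{proof}

\begin{cor}
For an integer $\ell\ge0$,
\[
\Prob(N_\ell=0)=1-\sum_{a=1}^nt^{\ell a^2/2}\,(t)_{a-1}\,[X^a]\frac{\Theta_\ell(tX)}{\Theta_\ell(X)} .
\]
\end{cor}

\begin{proof}
Take $m=1$ and $b=0$ in Theorem \ref{counts}. By (\ref{one}), $(t)_nJ(a)=(t)_a$. Now use the third part of Theorem \ref{closed}.
\end{proof}

For $\ell=0$ the ratio in the corollary is $1/(1-tX)$, and one recovers the proportion $(t)_n$ of invertible matrices. For $\ell=1$, put $z=t^{3/2}X$. Then $\Theta_1(X)=\sum_k(-z)^kt^{k(k-1)}/(t)_k$, which satisfies $\Theta_1(X)=\Theta_1(tX)-z\,\Theta_1(t^2X)$. So the ratio is the Rogers-Ramanujan continued fraction
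\[
\frac{\Theta_1(tX)}{\Theta_1(X)}=\cfrac1{1-\cfrac z{1-\cfrac{tz}{1-\cdots}}}=\sum_{a\ge0}C_a(t)\,z^a ,
\]
where $C_a(t)$ is the Carlitz-Riordan $t$-Catalan number. Hence the chance that a random $n\times n$ matrix has an eigenvalue of valuation greater than $1$ is
\[
\sum_{a=1}^nt^{a(a+3)/2}\,(t)_{a-1}\,C_a(t).
\]

\end{document}
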